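\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\SUBT}{\mathit{SUBT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zh}{\{0,\frac12\}}

\begin{document}

\title{The Boyd-Carr Bound Holds for Combs and for All $\zh$-Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schalekamp, Williamson and van Zuylen proved that, for metric costs, an optimal 2-matching costs at most $10/9$ times the value of the subtour LP. We prove that the same tight bound holds for a much stronger relaxation of the traveling salesman problem: the subtour LP together with all of its $\zh$-cuts. These include the 2-matching, comb and domino-parity inequalities.

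We also address a question of Goemans from 1995, who asked whether his worst-case ratios for classes of valid inequalities survive when the degree constraints are imposed. We show that they do for combs ($10/9$), clique trees ($8/7$) and paths ($4/3$), among others. Two natural general explanations of this are false: the degree constraints can change the value of the comb LP, and there is a class of facets whose worst-case ratio they increase.
\end{abstract}

\section{Introduction}

An instance of the metric traveling salesman problem (TSP) consists of a complete graph $G=(V,E)$ on $n$ vertices and nonnegative edge costs $c$ satisfying the triangle inequality; we call such costs \emph{metric}. One seeks a cheapest Hamiltonian cycle. The standard lower bound is the \emph{subtour LP} of Dantzig, Fulkerson and Johnson~\cite{DFJ}, in which $\delta(S)$ is the set of edges leaving $S$ and $x(F)=\sum_{e\in F}x(e)$:
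\begin{align}
&&\text{Min}\quad & \sum_{e\in E}c(e)x(e)\notag\\
(\SUBT)&&\text{subject to:}\quad & x(\delta(v))=2, && \forall v\in V,\label{deg}\\
&&& x(\delta(S))\ge 2, && \forall\, \emptyset\ne S\subsetneq V,\label{cut}\\
&&& 0\le x(e)\le 1, && \forall e\in E.\label{bnd}
\end{align}
We write $\SUBT(c)$ for its value. Its integrality gap is at least $\frac43$, and this is conjectured to be the truth. Wolsey~\cite{Wolsey} proved an upper bound of $\frac32$, and four decades passed before Karlin, Klein and Oveis Gharan~\cite{KKO} lowered it by a small constant.

A more approachable problem is to compare $(\SUBT)$ with other relaxations. A \emph{2-matching} is an integer vector satisfying the degree constraints~\eqref{deg} and the bounds~\eqref{bnd}. Boyd and Carr~\cite{BC} conjectured that some 2-matching always costs at most $\frac{10}9\SUBT(c)$, and Schalekamp, Williamson and van Zuylen~\cite{SWZ} proved it. The constant cannot be lowered. What one can hope for is to keep the constant and replace the cost of the optimal 2-matching by a larger quantity.

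A candidate comes from the work of Goemans~\cite{Goemans}. For a class $\cC$ of valid inequalities, let $\LP_\cC(c)$ be the value of $(\SUBT)$ with $\cC$ added. Let $\LP'_\cC(c)$ be the value when we impose only $\cC$, the subtour constraints~\eqref{cut} and $x\ge0$. Define
\[
R(\cC)=\sup_c \frac{\LP_\cC(c)}{\SUBT(c)},\qquad R'(\cC)=\sup_c\frac{\LP'_\cC(c)}{\SUBT(c)},
\]
where $c$ ranges over metric instances with $\SUBT(c)>0$. Clearly $R'(\cC)\le R(\cC)$. Goemans computed $R'$ for most of the classes then known, obtaining in particular $\frac{10}9$ for combs, $\frac87$ for clique trees and $\frac43$ for path inequalities. His argument multiplies a solution of $(\SUBT)$ by the relevant factor. This violates the degree constraints, so it gives no bound on $R$, the ratio for the LP that cutting-plane methods actually solve. He asked the following~\cite[p.~348]{Goemans}, and expected a positive answer.

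\begin{question}[Goemans~\cite{Goemans}]\label{q1}
Do the worst-case ratios stay the same when the degree constraints are added? That is, is $R(\cC)=R'(\cC)$?
\end{question}

For combs, a positive answer implies the Boyd-Carr conjecture. Goemans noted that it would be enough to show $\LP_\cC(c)=\LP'_\cC(c)$ for metric $c$, which Goemans and Bertsimas~\cite{GB} had proved for $\cC=\emptyset$. The case of combs is singled out as unknown in~\cite{SWZ}.

\begin{question}[\cite{Goemans,SWZ}]\label{q2}
For metric costs, is $\LP_{\mathrm{comb}}(c)=\LP'_{\mathrm{comb}}(c)$?
\end{question}

Some relaxations built from facets are known to lack this ``parsimonious property''; see Oswald, Reinelt and Theis~\cite{ORT} and Theis~\cite{Theis}. To our knowledge, both questions have remained open for combs. The proof in~\cite{SWZ} sidesteps them by shortcutting an integer solution, a step that is not available for the comb LP.

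Our main result (Corollary~\ref{cor:main}) is that adding \emph{all} $\zh$-cuts to $(\SUBT)$, with the degree constraints in place, raises its value by a factor of at most $\frac{10}9$. The resulting LP is at least as strong as both the 2-matching relaxation and the comb LP. So this contains the theorem of~\cite{SWZ}, with the same tight constant.

On the way we answer Question~\ref{q1} positively for combs, clique trees and paths, and also for the bipartition, star and crown inequalities (Theorem~\ref{thm:classes}). We then show that these results do not follow from either general principle. The answer to Question~\ref{q2} is no, already on 13 vertices (Theorem~\ref{thm:pars}). And $R(\cC)>R'(\cC)$ for a certain subclass $\cC$ of the clique tree inequalities (Theorem~\ref{thm:general}), so Question~\ref{q1} has no positive answer valid for all classes of facets.

All our upper bounds come from one construction. We decompose a solution $x$ of $(\SUBT)$ into paths with two edges, and mix $x$ with the vector obtained by shortcutting these paths. The mixing weights $\frac89$ and $\frac19$ are those that~\cite{SWZ} places on ``mandatory'' and ``optional'' copies of a vertex, and our solution can be viewed as the result of splitting off the optional copies. The new ingredient is a way of doing so in which no vertex set contains too many of the paths (Lemma~\ref{lem:paths}). Its proof follows the splitting-off method of Lov\'asz~\cite[Problem 6.53]{Lovasz}, applied to a function other than the cut function. Variables for two-edge paths, and subtour constraints strengthened by them, appear in the work of Fischer and Helmberg~\cite{FH} on the quadratic TSP.

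Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:paths} gives the construction. We apply it to specific classes in Section~\ref{sec:classes} and to all $\zh$-cuts in Section~\ref{sec:half}. Section~\ref{sec:neg} contains the two counterexamples, and Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge4$. We write $E(S)$ for the edges inside $S$, $x(A:B)$ for the total value of the edges between disjoint sets $A$ and $B$, $\chi^F$ for the incidence vector of $F$, and $t^+=\max(t,0)$. For a partition $\cP$ of $V$ into nonempty parts, $\delta(\cP)$ is the set of edges joining different parts. Thus $\chi^{\delta(\cP)}=\frac12\sum_{S\in\cP}\chi^{\delta(S)}$, and \eqref{cut} implies $x(\delta(\cP))\ge|\cP|$ when $|\cP|\ge2$.

A \emph{triple} $\tau=(u,v,w)$ consists of three vertices that need not be distinct. For $a\in\mathbb R^E$ we set $a(v,v)=0$ and
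\[
a(\tau)=a(u,v)+a(v,w)+a(u,w).
\]
A set $S$ \emph{splits} $\tau$ if $\tau$ meets both $S$ and $V\setminus S$. Then $\chi^{\delta(S)}(\tau)$ is $2$ if $S$ splits $\tau$, and $0$ otherwise. We let $\kappa_\cP(\tau)$ be one less than the number of parts of $\cP$ that meet $\tau$.

A \emph{comb} has a handle $H$ and an odd number $t\ge3$ of disjoint teeth $T_j$, each meeting both $H$ and $V\setminus H$. Its inequality is $x(\delta(H))+\sum_jx(\delta(T_j))\ge3t+1$. If $A_j=T_j\cap H$ and $B_j=T_j\setminus H$, then
\begin{equation}\label{tooth}
x(\delta(T_j))+x(A_j:B_j)=\tfrac12\bigl(x(\delta(A_j))+x(\delta(B_j))+x(\delta(T_j))\bigr),
\end{equation}
which is at least $3$ under~\eqref{cut}.

To define the \emph{$\zh$-cuts}~\cite{CF,CFL}, we describe the feasible region of $(\SUBT)$ in the usual way by~\eqref{deg}, the constraints $x(E(S))\le|S|-1$ for $\emptyset\ne S\subsetneq V$, and $-x(e)\le0$. Add up the constraints of these three kinds for some $W\subseteq V$, some family $\cS$ of sets and some $F\subseteq E$. Suppose that
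\begin{equation}\label{parity}
\sum_{v\in W}\chi^{\delta(v)}+\sum_{S\in\cS}\chi^{E(S)}-\chi^F\ \text{ has even entries, and }\ \sum_{S\in\cS}(|S|-1)\ \text{ is odd.}
\end{equation}
Then we may halve the sum and round down its right-hand side. The resulting cut says that the chosen constraints have total slack at least~$1$. Under~\eqref{deg} it reads
\begin{equation}\label{zhcut}
\sum_{S\in\cS}\Bigl(\tfrac12x(\delta(S))-1\Bigr)+x(F)\ge1.
\end{equation}
Comb inequalities arise by taking $W=H$, the sets $A_j,B_j,T_j$, and the edges of $\delta(H)$ that lie in no tooth. The domino-parity inequalities are also $\zh$-cuts~\cite{Letchford}.

Edmonds~\cite{Edmonds} showed that the convex hull of the 2-matchings is described by \eqref{deg}, \eqref{bnd} and
\begin{equation}\label{blossom}
x(\delta(H)\setminus J)+\sum_{e\in J}(1-x(e))\ge1,\qquad\forall H\subseteq V,\ J\subseteq\delta(H),\ |J|\text{ odd}.
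\end{equation}
This is the $\zh$-cut with $W=H$, $\cS=J$ and $F=\delta(H)\setminus J$.

In several examples the support of $x$ is made of edge-disjoint \emph{pieces}, each either a single edge of value $1$ or a cycle whose edges have value $\frac12$. A piece that meets a cut contributes at least $1$ to it. Hence~\eqref{cut} holds if the support stays connected after deleting the edges of any one piece.

\section{Splitting a Subtour LP Solution into Paths}\label{sec:paths}

In this section a \emph{path} has three distinct vertices $u,v,w$, where $v$ is its \emph{center}; we identify it with its reverse. Given weights $p(u,v,w)$ on paths, $p(S)$ denotes the total weight of the paths with all three vertices in $S$. A tour has $n$ paths, and a set $S\neq V$ with $|S|\ge2$ contains at most $|S|-2$ of them. We first show that fractional solutions have the same property.

\begin{lemma}\label{lem:paths}
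For every feasible solution $x$ of $(\SUBT)$ there are weights $p\ge0$ on paths such that
\begin{align}
\sum_{w}p(u,v,w)&=x(u,v), &&\text{for all ordered pairs } u\ne v,\label{marg}\\
p(S)&\le|S|-2, &&\text{for all $S$ with } 2\le|S|\le n-1.\label{sparse}
\end{align}
\end{lemma}

\begin{proof}
Given $p\ge0$, define the residuals
\[
r_v(u)=x(u,v)-\sum_wp(u,v,w),\qquad r_v(v)=0,\qquad r_v(S)=\sum_{u\in S}r_v(u),\qquad\rho_v=\tfrac12r_v(V).
\]
The paths with center $v$ have total weight $1-\rho_v$. If we pair up the residuals at $v$, then weight at least $r_v(S)-\rho_v$ must be paired within $S$. This motivates the function
\[
h(S)=p(S)+\sum_{v\in S}\bigl(r_v(S)-\rho_v\bigr)^+.
\]
Call $p$ \emph{admissible} if all residuals are nonnegative and $h(S)\le|S|-2$ whenever $2\le|S|\le n-1$.

We check that $p=0$ is admissible. Fix such a set $S$, and let $o_v=x(\{v\}:V\setminus S)$ for $v\in S$. Then $h(S)=|S|-\sum_{v\in S}\min(1,o_v)$, so we need the last sum to be at least $2$. If no $o_v$ exceeds $1$, the sum is $x(\delta(S))\ge2$. If two of them exceed $1$, we are done. If exactly one, $o_v$, exceeds $1$, the other terms add up to $x(\delta(S\setminus\{v\}))-(2-o_v)\ge o_v>1$.

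The admissible vectors form a compact set, so we may choose an admissible $p$ of maximum total weight. It suffices to show that all residuals vanish. Suppose instead that $r_v(u)>0$, and write $r=r_v$ and $\rho=\rho_v$. Call $S$ \emph{tight} if $v\in S$, $2\le|S|\le n-1$ and $h(S)=|S|-2$. Let
\[
\mathcal A=\{S\text{ tight}:u\in S,\ r(S)\le\rho\},\qquad
\mathcal B=\{S\text{ tight}:u\notin S,\ r(S)\ge\rho\}.
\]

\begin{claim}
The family $\mathcal A$ is closed under union. The family $\mathcal B$ is nonempty and closed under intersection.
\end{claim}

To prove the claim, note that $p(S)$ is a supermodular function of $S$. So is the function that equals $(r_t(S)-\rho_t)^+$ if $t\in S$ and $0$ otherwise, for each vertex $t$. Indeed, the supermodular inequality follows from convexity when $t$ lies in both sets, and from monotonicity when it lies in only one. Hence if $S,T$ are tight, $|S\cap T|\ge2$ and $S\cup T\ne V$, then $S\cap T$ and $S\cup T$ are tight and each of these inequalities holds with equality. In particular,
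\begin{equation}\label{modular}
(r(S)-\rho)^++(r(T)-\rho)^+=(r(S\cap T)-\rho)^++(r(S\cup T)-\rho)^+.
\end{equation}

Let $S,T\in\mathcal A$. Both contain $u$ and $v$. Also $r(S\cup T)\le2\rho-r(u)<r(V)$, so $S\cup T\ne V$. Thus \eqref{modular} applies. Its left side is $0$, so $r(S\cup T)\le\rho$ and $S\cup T\in\mathcal A$.

Let $S,T\in\mathcal B$. Their union misses $u$, so $r(S\cap T)\ge2\rho-(2\rho-r(u))>0$, and $S\cap T$ contains a vertex besides $v$. Thus \eqref{modular} applies. Its left side equals $(r(S\cap T)-\rho)+(r(S\cup T)-\rho)$, so both of these numbers are nonnegative, and $S\cap T\in\mathcal B$.

Finally, the paths with center $t\ne u$ that avoid $u$ have weight $1-\rho_t-x(u,t)+r_t(u)$. Therefore
\[
h(V\setminus\{u\})=\sum_{t\ne u}\Bigl(1-x(u,t)+(r_t(u)-\rho_t)^+\Bigr)=n-3+\sum_{t\ne u}(r_t(u)-\rho_t)^+.
\]
Admissibility forces $r(u)\le\rho$ and $h(V\setminus\{u\})=n-3$, so $V\setminus\{u\}\in\mathcal B$. This proves the claim.

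Let $A$ be the union of the sets in $\mathcal A$, and let $B$ be the complement of the intersection of the sets in $\mathcal B$. By the claim, $r(A)\le\rho$ and $r(B)\le\rho$. We have $u\in B$, and $u\in A$ unless $A$ is empty. Hence $r(A\cup B)<2\rho$, and there is a vertex $w\notin A\cup B$ with $r(w)>0$. In particular $w\ne u,v$.

Increase $p(u,v,w)$ by a small $\varepsilon>0$. This lowers each of $r(u)$, $r(w)$ and $\rho$ by $\varepsilon$. The value $h(S)$ is unchanged if $v\notin S$ or if $S$ contains exactly one of $u,w$. Consider the remaining tight sets.
\begin{itemize}
\item If $u,w\in S$, then $S\notin\mathcal A$ by the choice of $w$, so $r(S)>\rho$. The term $p(S)$ rises by $\varepsilon$ and the term $(r(S)-\rho)^+$ falls by $\varepsilon$.
\item If $u,w\notin S$, then $S\notin\mathcal B$, so $r(S)<\rho$. Neither term changes.
\end{itemize}
So $p$ remains admissible for small $\varepsilon$, contradicting its maximality.
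\end{proof}

From now on, fix a feasible solution $x$ of $(\SUBT)$ and weights $p$ as in Lemma~\ref{lem:paths}. Let $q=\sum p(u,v,w)\chi^{\{(u,w)\}}$ be the vector obtained by shortcutting every path, where the sum runs over all paths. For $0\le\alpha\le\frac13$ define
\[
y_\alpha=(1-\alpha)x+\alpha q,\qquad z=y_{1/3},\qquad\text{so that}\qquad y_\alpha=(1-3\alpha)x+3\alpha z.
\]
These vectors do not depend on the costs. By~\eqref{marg}, the weighted paths use each edge $e$ exactly $2x(e)$ times. Consequently $z$ treats the three sides of each path alike: for every $a\in\mathbb R^E$,
\begin{equation}\label{perimeter}
a\cdot z=\tfrac13\sum_{\text{paths }\tau}p(\tau)\,a(\tau).
\end{equation}

To bound $a\cdot y_\alpha$ from below, we extend the usual partition bound from edges to triples. A \emph{certificate} for $a\in\mathbb R^E$ consists of weights $\lambda_\cP\ge0$ on partitions $\cP$ of $V$ whose parts all have size at most $n-2$, such that
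\begin{equation}\label{cert}
a(\tau)\ge2\sum_\cP\lambda_\cP\,\kappa_\cP(\tau)\qquad\text{for every triple }\tau.
\end{equation}
Its \emph{value} is $L=\sum_\cP\lambda_\cP|\cP|$.

\begin{lemma}\label{lem:cert}
Let $0\le\alpha\le\frac13$. If $a$ has a certificate of value $L$, then $a\cdot y_\alpha\ge(1+\alpha)L$. Moreover, $y_\alpha$ is feasible for $(\SUBT)$, and $c\cdot y_\alpha\le(1+\alpha)\,c\cdot x$ for all metric costs $c$.
\end{lemma}

\begin{proof}
Applying \eqref{cert} to the triples $(u,v,v)$ gives $a\ge\sum\lambda_\cP\chi^{\delta(\cP)}$, so $a\cdot x\ge L$.

The paths have total weight $n$. If $1\le|S|\le n-2$, then \eqref{sparse} applies to $V\setminus S$, so the paths that meet $S$ have weight at least $n-(n-|S|-2)=|S|+2$. Summing over the parts of $\cP$ and subtracting $n$, we get
\[
\sum_{\text{paths }\tau}p(\tau)\,\kappa_\cP(\tau)\ge2|\cP|.
\]
With \eqref{perimeter} and \eqref{cert} this gives $a\cdot z\ge\frac43L$. Hence $a\cdot y_\alpha\ge(1-3\alpha)L+4\alpha L=(1+\alpha)L$.

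By~\eqref{marg}, $q(\delta(u))=\sum_vx(u,v)=2$, so $y_\alpha$ satisfies the degree constraints. For $2\le|S|\le n-2$, weight $1$ on $\{S,V\setminus S\}$ is a certificate for $\chi^{\delta(S)}$ of value $2$. Thus $y_\alpha$ satisfies \eqref{cut}, and the case $|S|=2$ gives $y_\alpha(e)\le1$. Finally, the triangle inequality gives $c\cdot q\le2\,c\cdot x$.
\end{proof}

In particular, $R(\cC)\le1+\alpha$ whenever $y_\alpha$ always satisfies the inequalities of $\cC$.

\section{Goemans' Ratios with Degree Constraints}\label{sec:classes}

We now apply Lemma~\ref{lem:cert} to several classical families. We write each inequality as $a\cdot x\ge b$.

A \emph{bipartition inequality}~\cite{BoydCunningham} has disjoint handles $H_1,\dots,H_h$ and disjoint teeth $T_1,\dots,T_t$, with $h\ge1$. Each handle meets an odd number of teeth, and at least three. Tooth $T_j$ meets $d_j\ge1$ handles and is contained in none. It is \emph{degenerate} if it lies in the union of the handles; we set $\beta_j=d_j/(d_j-1)$ in that case, and $\beta_j=1$ otherwise. The inequality is
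\[
\sum_ix(\delta(H_i))+\sum_j\beta_jx(\delta(T_j))\ge h+\sum_j(d_j+2\beta_j).
\]
It is a \emph{clique tree inequality}~\cite{GP} if no tooth is degenerate and the intersection graph of the handles and teeth is a tree. Combs are the case $h=1$.

A \emph{star inequality}~\cite{Fleischmann} is given by heights $\varphi:V\to[0,1]$, which encode a chain of weighted handles, and an odd number $t\ge3$ of disjoint teeth $T_j$ with weights $\beta_j$. Each tooth contains vertices of heights $0$ and $1$. The \emph{gaps} of $T_j$ are the intervals between consecutive values of $\varphi$ on $T_j$, and each must have length at most $\beta_j$. The inequality is
\[
\sum_{(u,v)\in E}|\varphi(u)-\varphi(v)|\,x(u,v)+\sum_j\beta_jx(\delta(T_j))\ge t+1+2\sum_j\beta_j.
\]
The \emph{path inequalities}~\cite{CFN}, including wheelbarrows and bicycles, are those in which all gaps of $T_j$ have length $\beta_j$ and all vertices outside the teeth have height $0$ or $1$.

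A \emph{crown inequality}~\cite{NR} has a partition of $V$ into blocks $C_i$, $i\in\mathbb Z_{4k}$, with $k\ge2$. An edge between blocks at cyclic distance $j$ has coefficient $0$ if $j=0$, $4k-6+j$ if $0<j<2k$, and $2k-2$ if $j=2k$. The right-hand side is $12k(k-1)-2$.

\begin{theorem}\label{thm:classes}
For each class $\cC$ below, $y_\alpha$ satisfies all inequalities of $\cC$ whenever $\alpha_\cC\le\alpha\le\frac13$, and $R(\cC)=R'(\cC)=1+\alpha_\cC$.
\begin{center}
\begin{tabular}{c|cccccc}
$\cC$ & crown & comb & clique tree & bipartition & path & star\\\hline
$1+\alpha_\cC$ & $11/10$ & $10/9$ & $8/7$ & $7/6$ & $4/3$ & $4/3$
\end{tabular}
\end{center}
\end{theorem}

The new content is the upper bound on $R$; for the values of $R'$, see~\cite{Goemans}. The proof uses two lemmas.

\begin{lemma}\label{lem:certs}
The left-hand side of a bipartition, star or crown inequality has a certificate of value $\sum_j(d_j+2\beta_j)$, $\;t+2\sum_j\beta_j$, or $12k^2-14k$, respectively.
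\end{lemma}

\begin{proof}
In the first two cases, each partition $\cP$ that we use consists of $V\setminus T_j$ and a division of one tooth $T_j$ into blocks. All parts have size at most $n-2$, because there are at least three teeth and each has at least two vertices. If a triple $\tau$ meets $\ell$ of the blocks, then
\[
\kappa_\cP(\tau)=\tfrac12\chi^{\delta(T_j)}(\tau)+(\ell-1)^+.
\]
The partitions for $T_j$ will have total weight $\beta_j$, so the first term is paid for by the summand $\beta_j\chi^{\delta(T_j)}$ of $a$. The second term vanishes unless $T_j$ contains two distinct vertices of $\tau$. \emph{This happens for at most one tooth}, so the rest of $a(\tau)$ is available to pay for it.

\emph{Bipartition inequalities.} Divide $T_j$ into its nonempty intersections with the handles and, if it is not degenerate, the remainder. Give this partition weight $\beta_j$. Its contribution to the value is $d_j+2$ in the nondegenerate case and $\beta_j(d_j+1)$ in the degenerate case, and both equal $d_j+2\beta_j$. Suppose $\tau$ meets $\ell\ge2$ blocks of $T_j$. We need at least $\beta_j(\ell-1)$ handles to split $\tau$. Every handle that contains one of these $\ell$ blocks does so. There are at least $\ell-1$ such handles. If $T_j$ is degenerate there are $\ell$ of them, and $\ell\ge\beta_j(\ell-1)$ because $\ell\le d_j$.

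\emph{Star inequalities.} For $\theta\in[0,\beta_j)$, divide $T_j$ into blocks by cutting at every gap longer than $\theta$. Give each resulting partition the measure of the set of $\theta$ that produce it. Each gap is cut with total weight equal to its length, and the lengths sum to $1$. So $T_j$ contributes $2\beta_j+1$ to the value. The weighted sum of the terms $(\ell-1)^+$ is at most the total length of the gaps between the lowest and highest vertices of $\tau$ in $T_j$. This is at most $\max_\tau\varphi-\min_\tau\varphi$, which is half the contribution of the heights to $a(\tau)$.

\emph{Crown inequalities.} Give weight $1$ to the partition into the $4k$ blocks. Give weight $2k-3$ to each of the $2k$ partitions consisting of $C_i$, $C_{i+2k}$ and the rest. The value is $4k+6k(2k-3)=12k^2-14k$. If $\tau$ lies in one block, both sides of~\eqref{cert} vanish. If it meets exactly two blocks, the right side is $2(2k-2)$ when they are opposite and $2(4k-5)$ otherwise, and $a(\tau)$ is at least this. If it meets three blocks, the right side is $2(3(2k-3)+2)=12k-14$. When two of the three are opposite, $a(\tau)=(2k-2)+2(4k-6)+2k=12k-14$. Otherwise the three cyclic distances sum to at least $4$, and $a(\tau)\ge3(4k-6)+4=12k-14$.
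\end{proof}

\begin{lemma}\label{lem:teeth}
Let $a$ be the left-hand side of a bipartition inequality, and let $x'\ge0$ satisfy~\eqref{cut}. Then $a\cdot x'\ge\sum_j\gamma_j$, where $\gamma_j=3$ if $d_j=1$ and $\gamma_j=2d_j+2\beta_j-2$ otherwise.
\end{lemma}

\begin{proof}
Keeping only the edges of $\delta(H_i)$ that lie inside a tooth, we get
\[
a\cdot x'\ge\sum_j\Bigl(\beta_jx'(\delta(T_j))+\sum_ix'(T_j\cap H_i:T_j\setminus H_i)\Bigr).
\]
If $d_j=1$, the $j$th term is at least $3$ by~\eqref{tooth}. In general the inner sum is at least
\[
\sum_ix'(\delta(T_j\cap H_i))-x'(\delta(T_j))\ge2d_j-x'(\delta(T_j)),
\]
so the $j$th term is at least $2d_j+2(\beta_j-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $L$ be the value given by Lemma~\ref{lem:certs}. By Lemma~\ref{lem:cert}, $y_\alpha$ satisfies the inequality as soon as $\alpha\ge(b-L)/L$.

For crowns, $(b-L)/L=(k-1)/(6k^2-7k)\le\frac1{10}$. For stars and paths, $b-L=1$ and $L\ge3$. For clique trees, $\sum_jd_j=t+h-1$ and $\sum_jd_j\ge3h$, so $t\ge2h+1$. Thus $b-L=h$ and $L\ge7h+2$. This gives $(b-L)/L<\frac17$, and $(b-L)/L\le\frac19$ for combs.

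For general bipartition inequalities we have $b-L=h\le\frac13\sum_jd_j\le\frac13L$, so $z$ satisfies them. In Lemma~\ref{lem:teeth}, $\gamma_j\ge\frac43(d_j+\beta_j)$. For $d_j=1$ this reads $3\ge\frac83$, and otherwise it is equivalent to $d_j+\beta_j\ge3$. Since $y_{1/6}=\frac12(x+z)$,
\[
a\cdot y_{1/6}\ge\tfrac23\sum_j(d_j+\beta_j)+\tfrac23\sum_j(d_j+2\beta_j)=L+\tfrac13\sum_jd_j\ge b.
\]
The values of $\alpha$ between $\frac16$ and $\frac13$ follow by convexity. We have now shown $R(\cC)\le1+\alpha_\cC$ for every class.

For completeness we give examples for the lower bounds. In each, the costs are $c=a$, which are metric, so $R'(\cC)\ge b/(a\cdot x')$ for any feasible solution $x'$ of $(\SUBT)$.

Take three disjoint chains of $\ell\ge2$ vertices joined by edges of value $1$. Join their first vertices by a triangle of value $\frac12$, and do the same with their last vertices. Use the chains as teeth, with equally spaced heights. For this path inequality, $a\cdot x'=3+6/(\ell-1)$ and $b=a\cdot x'+1$. The ratio tends to $\frac43$. For $\ell=2$ the inequality is a comb inequality, with ratio $\frac{10}9$. For $\ell=3$ it is half of a bipartition inequality whose handles are the two triangles, with ratio $\frac76$.

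For clique trees, take as handles a row of $h$ disjoint triangles of value $\frac12$. Join consecutive triangles by disjoint two-edge chains of value $1$. Attach a pendant edge of value $1$ to each of the $h+2$ unused triangle vertices, and join the new endpoints by a cycle of value $\frac12$. The chains and pendant edges are the teeth. Then $a\cdot x'=7h+2$ and $b=8h+2$. In this example and the previous one, deleting one piece leaves the support connected, so $x'$ is feasible.

For crowns, take $k=2$ and $n=8$, with value $\frac12$ on the 8-cycle and $1$ on its diameters. A cut that contains no diameter contains at least four edges of the cycle, so $x'$ is feasible. Here $a\cdot x'=20$ and $b=22$.
\end{proof}

\section{The Boyd-Carr Bound for All $\zh$-Cuts}\label{sec:half}

We now extend the result for combs to every $\zh$-cut. The sets defining such a cut may overlap arbitrarily, so there are no disjoint teeth to work with. We will uncross the sets and let parity supply the certificate.

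\begin{theorem}\label{thm:half}
For $\frac19\le\alpha\le\frac13$, the vector $y_\alpha$ satisfies every $\zh$-cut.
\end{theorem}

Let $\LP_{1/2}(c)$ be the value of $(\SUBT)$ with all $\zh$-cuts added, and let $\mathit{2M}(c)$ be the cost of an optimal 2-matching. The inequalities \eqref{blossom} and the comb inequalities are $\zh$-cuts. So Theorem~\ref{thm:half}, Lemma~\ref{lem:cert} and the comb example above give our main result.

\begin{corollary}\label{cor:main}
For all metric costs $c$,
\[
\max\{\mathit{2M}(c),\ \LP_{\mathrm{comb}}(c)\}\ \le\ \LP_{1/2}(c)\ \le\ \tfrac{10}9\,\SUBT(c),
\]
and the constant $\frac{10}9$ is best possible.
\end{corollary}

Call a vector $a\in\mathbb Z^E$ \emph{even} if its odd entries are exactly those on $\delta(H)$ for some $H\subseteq V$, where $H$ may be empty. Then $a(\tau)$ is even for every triple $\tau$. Subtracting a vector $\chi^{\delta(S)}$ from an even vector leaves it even.

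\begin{lemma}\label{lem:normal}
Under the degree constraints, every $\zh$-cut can be written as $a\cdot x\ge m+1$, where $m$ is odd, $a$ is even, and there are partitions $\cP_1,\dots,\cP_s$ of $V$, each with at least two parts, such that:
\begin{enumerate}
\item[(i)] $a\ge\sum_i\chi^{\delta(\cP_i)}$ and $m=\sum_i|\cP_i|$;
\item[(ii)] for every triple $\tau$, at most one index $i$ has $\kappa_{\cP_i}(\tau)=2$;
\item[(iii)] for $i\ne j$, some part of $\cP_i$ contains all but one of the parts of $\cP_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W,\cS,F$ define the cut, and regard $\cS$ as a multiset. Adding a singleton to $\cS$ affects neither \eqref{parity} nor~\eqref{zhcut}. We may therefore assume that every vertex $v$ lies in an even number $k(v)$ of members of $\cS$. Then $\sum_{S\in\cS}|S|$ is even, so $m=|\cS|$ is odd by~\eqref{parity}. The cut is $a\cdot x\ge m+1$ with
\[
a=\tfrac12\sum_{S\in\cS}\chi^{\delta(S)}+\chi^F.
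\]
If $k(u,v)$ members contain both $u$ and $v$, then $a(u,v)=\frac12k(u)+\frac12k(v)-k(u,v)+\chi^F(u,v)$. By~\eqref{parity}, this is congruent modulo $2$ to $f(u)+f(v)$, where $f=\frac12k+\chi^W$. So $a$ is even.

We now keep $a$ fixed and modify $\cS$. Choose a vertex $v_0$, and replace each member containing $v_0$ by its complement. An even number of members are replaced, so every $k(v)$ stays even. Next, as long as two members $S,T$ intersect and neither contains the other, replace them by $S\cap T$ and $S\cup T$. Both new sets are nonempty and avoid $v_0$. This step preserves $m$ and every $k(v)$, and it does not increase any entry of $\sum_S\chi^{\delta(S)}$. It increases $\sum_S|S|^2$, so the process ends. We obtain a laminar multiset $\cS$ with $a\ge\frac12\sum_S\chi^{\delta(S)}$.

Arrange $\cS$ in a forest by inclusion, placing equal sets in a chain and giving the roots depth~$1$. Since every $k(v)$ is even, a member $S$ of odd depth is the disjoint union of its children. These children, together with $V\setminus S$, form a partition $\cP_S$. We claim that these partitions have the required properties.

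Each member of $\cS$ supplies exactly one part of one partition: its complement if its depth is odd, and itself if its depth is even. This gives (i). If $\kappa_{\cP_S}(\tau)=2$, then $\tau$ has three distinct vertices, $S$ contains at least two of them, and no child of $S$ does. The members containing at least two of these vertices intersect pairwise, so they form a chain in the forest, and $S$ must be the lowest. This gives (ii).

For (iii), let $S,T$ be different members of odd depth. If they are disjoint, then $(V\setminus S)\cup(V\setminus T)=V$. Otherwise one of them, say $T$, lies in a child $C$ of the other, and $C\cup(V\setminus T)=V$. In both cases a part of $\cP_S$ and a part of $\cP_T$ together cover $V$. Each of these two parts then contains all remaining parts of the other partition.
\end{proof}

The next lemma is needed only for cuts with small $m$.

\begin{lemma}\label{lem:single}
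Let $\cP$ be a partition with an odd number of parts, at least three. Let $a\ge\chi^{\delta(\cP)}$ be even, and let $y\ge0$ satisfy~\eqref{cut}. Then $a\cdot y\ge|\cP|+1$.
\end{lemma}

\begin{proof}
Let the odd entries of $a$ be those on $\delta(H)$. After complementing $H$ if necessary, there are $k=(|\cP|+1)/2$ parts that meet $H$. Let $A_1,\dots,A_k$ be their intersections with $H$. On an edge joining two of these sets, $a$ is positive and even, hence at least $2$. An edge with exactly one end in their union lies in $\delta(\cP)$ or in $\delta(H)$, so $a$ is at least $1$ on it. Thus $a\ge\sum_i\chi^{\delta(A_i)}$, and $a\cdot y\ge2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $y=y_\alpha$, which satisfies \eqref{deg}--\eqref{bnd} by Lemma~\ref{lem:cert}. Write the cut as in Lemma~\ref{lem:normal}. If some $\cP_i$ is of the form $\{S,V\setminus S\}$, discard it, subtract $\chi^{\delta(S)}$ from $a$ and subtract $2$ from $m$. All the properties in the lemma persist. Since $y(\delta(S))\ge2$, it is enough to prove the reduced inequality. So we may assume that every partition has at least three parts, and hence that every part has size at most $n-2$.

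First suppose $m\ge9$. For any triple $\tau$ we have $\chi^{\delta(\cP_i)}(\tau)=2\kappa_{\cP_i}(\tau)$, except that the left side is $3$ rather than $4$ when $\kappa_{\cP_i}(\tau)=2$. By (i) and (ii),
\[
a(\tau)\ge2\sum_i\kappa_{\cP_i}(\tau)-1.
\]
Since $a(\tau)$ is even, the $-1$ can be dropped. So unit weights on the $\cP_i$ form a certificate of value $m$, and Lemma~\ref{lem:cert} gives
\[
a\cdot y\ge(1+\alpha)m\ge m+1.
\]

Now suppose $m\le7$. As $m$ is odd, there is either a single partition, which Lemma~\ref{lem:single} handles, or exactly two partitions $\cP,\cQ$ with $|\cP|=3$ and $|\cQ|=4$. In the latter case, by (iii), three parts of $\cQ$ lie in one part of $\cP$. Let the odd entries of $a$ be those on $\delta(H)$. After complementing $H$ if necessary, two of these three parts meet $H$. Let $A_1,A_2$ be their intersections with $H$. We claim that
\[
a\ge\chi^{\delta(\cP)}+\chi^{\delta(A_1)}+\chi^{\delta(A_2)}.
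\]
An edge between $A_1$ and $A_2$ is not in $\delta(\cP)$, and $a$ is positive and even on it. An edge with exactly one end in $A_1\cup A_2$ is either in $\delta(\cQ)$, where (i) applies, or inside one of the two chosen parts. In the second case it lies in $\delta(H)\setminus\delta(\cP)$, so $a$ is at least $1$ on it. On all other edges the claim follows from (i).

Lemma~\ref{lem:single} now applies to $\cP$ and $a-\chi^{\delta(A_1)}-\chi^{\delta(A_2)}$. It gives $a\cdot y\ge4+2+2=m+1$.
\end{proof}

\section{Where the Degree Constraints Matter}\label{sec:neg}

It is natural to ask whether the preceding results have a general explanation. We rule out the two suggested by Questions~\ref{q1} and~\ref{q2}. Both examples use the following observation.

\begin{lemma}\label{lem:metric}
Let $a=\sum_{S\in\cS}\chi^{\delta(S)}$ for a multiset $\cS$, and let $v\in V$. Suppose that for any two vertices $u,w\ne v$, some member of $\cS$ separates $v$ from both $u$ and $w$. Then $c=a-\chi^{\delta(v)}$ is metric.
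\end{lemma}

\begin{proof}
Each $\chi^{\delta(S)}$ satisfies the triangle inequality. Subtracting $\chi^{\delta(v)}$ changes only the slacks $a(u,v)+a(v,w)-a(u,w)$, and lowers them by $2$. By assumption, these slacks are at least $2$. Nonnegativity follows from the triangle inequalities.
\end{proof}

\begin{theorem}\label{thm:pars}
There is a metric instance on 13 vertices with $\LP'_{\mathrm{comb}}(c)\le27$ and $\LP_{\mathrm{comb}}(c)\ge28$.
\end{theorem}

\begin{proof}
Start from $K_4$ on the vertices $v,w_1,w_2,w_3$. Subdivide each edge $(v,w_i)$ by one vertex $u_i$, and subdivide each of the other three edges twice, so that they form a 9-cycle. Let $K$ be the resulting graph and $x'$ its incidence vector. Since $K$ is 2-edge-connected, $x'$ satisfies~\eqref{cut}.

Suppose that $x'$ violates a comb inequality. By integrality and~\eqref{tooth}, the left-hand side is exactly $3t$. So each of $\delta(A_j)$, $\delta(B_j)$ and $\delta(T_j)$ contains exactly two edges of $K$. Moreover, $\delta(H)$ contains exactly $t$ edges of $K$, one between $A_j$ and $B_j$ for each $j$. For fixed $j$, exactly three edges of $K$ join different sets among $A_j$, $B_j$ and $V\setminus T_j$, and any two of them form a cut of $K$. As $K_4$ is 3-edge-connected, all three come from the same edge of $K_4$. They therefore lie on the 9-cycle. Thus $\delta(H)$ contains an odd number $t$ of edges of a cycle, which is impossible. So $x'$ satisfies all comb inequalities.

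For $i=1,2,3$, consider the comb whose handle consists of $w_i$ and its three neighbors in $K$. Its teeth are $\{v,u_i\}$ and the two pairs of vertices that subdivide the other edges of $K_4$ at $w_i$. Let $a_i\cdot x\ge10$ be its inequality. The handle and the three teeth have cut values $3,3,2,2$ under $x'$, so $a_i\cdot x'=10$.

Any two vertices other than $v$ both avoid one of the three teeth $\{v,u_i\}$. By Lemma~\ref{lem:metric}, $c=a_1+a_2+a_3-\chi^{\delta(v)}$ is metric. Since $x'(\delta(v))=3$, we have $c\cdot x'=27$. Any vector that satisfies the three comb inequalities and the degree constraint at $v$ costs at least $30-2=28$.
\end{proof}

Clique tree inequalities define facets of the traveling salesman polytope~\cite{GP}. Let $\cC_4$ be the class of those with four handles, each meeting three teeth, in which one tooth meets all four handles.

\begin{theorem}\label{thm:general}
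We have $R'(\cC_4)\le\frac{17}{16}<\frac{33}{31}\le R(\cC_4)$.
\end{theorem}

\begin{proof}
An inequality in $\cC_4$ has one tooth with $d_j=4$ and eight with $d_j=1$, so its right-hand side is $34$. By Lemma~\ref{lem:teeth}, its left-hand side is at least $8+8\cdot3=32$ on every solution of $(\SUBT)$. Scaling such a solution by $\frac{17}{16}$ shows that $R'(\cC_4)\le\frac{17}{16}$.

For the lower bound, take the 21 vertices $v_0$ and $v_i,u_i,u_i',w_i,w_i'$ for $1\le i\le4$. Let $a_1$ be the left-hand side for the handles $H_i=\{v_i,u_i,w_i\}$ and the teeth $T=\{v_0,\dots,v_4\}$, $\{u_i,u_i'\}$ and $\{w_i,w_i'\}$. Let $a_2$ be obtained by exchanging $v_2$ and $v_3$ in the handles.

Define $x'$ as follows. It has value $1$ on the edges of the chain $v_1v_0v_2v_3v_4$, on all edges $(u_i,u_i')$ and $(w_i,w_i')$, and on $(u_2,w_2)$ and $(u_3,w_3)$. It has value $\frac12$ on the triangles $H_1$ and $H_4$ and on the 8-cycle $u_1'u_2'u_3'u_4'w_1'w_2'w_3'w_4'$.

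All degrees are $2$. The support is connected, and it stays connected after deleting any piece other than the 8-cycle. A cut that meets only the 8-cycle keeps $u_i'$ and $w_i'$ together for each $i$. These are opposite vertices of the cycle, so the cut contains at least four of its edges. Hence $x'$ is feasible for $(\SUBT)$. In both inequalities, the handles have cut values $3,4,4,3$ and all nine teeth have cut value $2$. Thus $a_1\cdot x'=a_2\cdot x'=32$.

The sets $T$, $\{v_2,u_2,w_2\}$ and $\{v_2,u_3,w_3\}$ all occur in $a_1+a_2$, and any two of them share only $v_2$. So any two other vertices both avoid one of these sets. By Lemma~\ref{lem:metric}, $c=a_1+a_2-\chi^{\delta(v_2)}$ is metric. We get $\SUBT(c)\le c\cdot x'=62$, while $\LP_{\cC_4}(c)\ge34+34-2=66$. The vector $c$ is integral and nonzero, so being metric it dominates a cut vector, and $\SUBT(c)>0$.
\end{proof}

\section{Conjectures and Conclusions}\label{sec:conc}

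We have settled Question~\ref{q2}, and we have settled Question~\ref{q1} for the classes of Theorem~\ref{thm:classes} and as a statement about all classes of facets. We have not determined $R$ for every known class. Lemma~\ref{lem:cert} reduces an upper bound for a further class to a condition on triples, but Theorem~\ref{thm:general} shows that the bound need not equal $R'$.

The 2-matching polytope is the Chv\'atal closure of the constraints \eqref{deg} and \eqref{bnd}. This suggests that the restriction to multipliers $0$ and $\frac12$ in Corollary~\ref{cor:main} can be removed.

\begin{conjecture}
For metric costs, the minimum over the first Chv\'atal closure of the subtour polytope is at most $\frac{10}9\SUBT(c)$.
\end{conjecture}

We are unable to prove this. Our argument uses half-integral multipliers both to obtain the partitions of Lemma~\ref{lem:normal} and to dispose of the cuts with a small right-hand side.

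Finally, our results do not improve the bound on the integrality gap of $(\SUBT)$. They do exhibit a single vector $z$, of cost at most $\frac43\,c\cdot x$, that satisfies the degree constraints, the subtour constraints, all $\zh$-cuts, and all bipartition, star and crown inequalities at once. We do not know whether the weights in Lemma~\ref{lem:paths} can always be chosen so that $z$ is a convex combination of tours. If they can, the integrality gap is $\frac43$.

\end{document}
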